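\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Bisimilarity of Countably Branching Markov Processes]
{Bisimilarity of Countably Branching Markov Processes\\
via Kantorovich-Rubinstein Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisimilarity of nondeterministic Markov processes on standard Borel spaces is
well understood under finite branching, where it is a Borel relation and is
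characterized by a Hennessy-Milner logic. Under countable branching it is known
not to be Borel. No upper bound on its complexity seems to have been known for
continuous transition measures, and the status of the logical characterization
has remained open. We settle both questions. Using the duality between
two-valued price functions and couplings, we show that bisimilarity is analytic
whenever the transition relation is Borel. This bound is optimal, and the
hypothesis cannot be dropped. The logical characterization fails: a process with
four labels has non-bisimilar states that satisfy the same formulae, even with
countable conjunctions.

We moreover show that bisimilarity is Borel reducible to the orbit equivalence
relation of a Polish group action, so that all its classes are Borel, but that
it is not classifiable by countable structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

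Systems that combine nondeterministic choice with continuous probability
distributions are commonly modelled as \emph{nondeterministic labelled Markov
processes}~\cite{DSW12}. Each state of such a process offers a set of labelled
transitions, and each transition leads to a probability measure on states. Two
states are \emph{bisimilar} if their transitions can be matched in such a way
that matching measures agree on every Borel set that is closed under
bisimilarity. On standard Borel spaces, this notion behaves well as long as
there are finitely many transitions per state and label. Bisimilarity is then
characterized by a countable modal logic~\cite{DEP02,DSW12}, and hence is a
Borel relation. With uncountable branching, even the infinitary version of the
logic is too weak~\cite{DSW12}.

The intermediate case of \emph{countable branching} includes Markov decision
processes with countably many actions whose names are not observable. Here,
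S\'anchez Terraf has shown that bisimilarity can be a complete analytic
set~\cite{ST17}, which rules out countable logics with Borel semantics. To the
best of our knowledge, two basic questions have remained open. Is bisimilarity
always analytic? And is it characterized by the infinitary logic
of~\cite{DSW12}, that is, does it coincide with \emph{event bisimilarity}? The
difficulty lies in the quantification over closed Borel sets. If a relation is
not induced by countably many Borel sets, then countably many tests no longer
suffice to compare measures, and the evident complexity estimate climbs the
projective hierarchy as the definition is iterated.

Our approach comes from the work of Wild, Schr\"oder, Nora, K\"onig and Forster
on generalized Kantorovich-Rubinstein duality~\cite{WSNKF}. They compare
liftings defined by quantifying over \emph{price functions} with liftings
defined by the existence of \emph{couplings}. Their proofs make price functions
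two-valued and obtain them by separating convex sets of measures, and they use
the resulting duality to replace a presentation by one with a simpler quantifier
structure. The same plan works for the questions above. Closed Borel sets are
two-valued price functions, and duality trades the quantifier over them for an
existential quantifier over couplings, which preserves analyticity.

We obtain the following results. If the transition relation is Borel, then
bisimilarity coincides with its coupling-based version and is analytic
(Theorem~\ref{thm:analytic}). The same holds for bisimilarity with combined
transitions and for $\varepsilon$-bisimilarity (Corollary~\ref{cor:variants}).
Under the weaker measurability condition of~\cite{DSW12} alone, analyticity fails
(Theorem~\ref{thm:nonanalytic}). We then assemble couplings into automorphisms of
a measured tree, and thereby reduce bisimilarity to the orbit equivalence
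relation of a Polish group action (Theorem~\ref{thm:orbit}). In particular, all
bisimilarity classes are Borel. In contrast to the non-probabilistic case,
countable structures do not suffice as invariants
(Theorem~\ref{thm:turbulent}). Finally, we answer the second question negatively
(Theorem~\ref{thm:logic}).

\subsubsection*{Related Work}
Event bisimilarity was introduced for processes without nondeterminism by Danos
et al.~\cite{DDLP06}. The work closest to ours is that of S\'anchez
Terraf~\cite{ST17} and the recent study by Moroni and S\'anchez
Terraf~\cite{MST26} of the descriptive complexity of bisimilarity on pointmass
processes. We place no restriction on the transition measures.

Several of our tools are known. Lemma~\ref{lem:kellerer} is due to
Kellerer~\cite{Kel84}; we include a proof. Couplings concentrated on equivalence
relations are studied by Tsirelson~\cite{Tsi06}, Jaffe~\cite{Jaf23}, and Pratelli
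and Rigo~\cite{PR24}, who prove Theorem~\ref{thm:duality} for Borel relations.
The diagonal argument in Lemma~\ref{lem:fixpoint} is that of Moschovakis' norm
induction theorem~\cite[Section~7C]{Mos09}. Automorphisms of measured trees are
familiar from Vershik's theory of filtrations~\cite{Ver17}.
Theorem~\ref{thm:turbulent} uses Kakutani's dichotomy in the manner of Kechris
and Sofronidis~\cite{KS01}, and Theorem~\ref{thm:logic} rests on Kendall's
observation that hitting events of stationary dense countable random sets are
trivial~\cite{Ken00}.

\section{Preliminaries}\label{sec:prelim}

We collect the facts from descriptive set theory that we need, and recall the
type of systems under study.

\subsubsection*{Analytic sets}
The letters $S,X,Y,Z$ denote standard Borel spaces, and $\Prob X$ is the standard
Borel space of probability measures on~$X$. For $A\subseteq Z\times X$, we write
$A_z=\{x\mid(z,x)\in A\}$. A set is \emph{analytic} if it is the image of a
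standard Borel space under a Borel map, and \emph{coanalytic} if its complement
is analytic. Analytic sets are universally measurable, and are closed under
countable unions, countable intersections, and Borel images and preimages. The
numbers in the following list refer to~\cite{Kec95}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:sep} Disjoint analytic sets can be separated by a Borel set (14.7).
\item\label{f:ln} A Borel subset of $X\times Y$ with non-empty countable sections
  is the union of the graphs of countably many Borel maps $X\to Y$ (18.10).
\item\label{f:jvn} An analytic subset of $X\times Y$ contains the graph of a
  universally measurable map defined on its projection to~$X$ (18.1).
\item\label{f:meas} If $A\subseteq Z\times X$ is analytic, then so is
  $\{(z,\pi,r)\in Z\times\Prob X\times\mathbb R\mid\pi(A_z)>r\}$ (29.26).
\item\label{f:cap} Let $c$ be a finite monotone function on the subsets of a
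  compact metric space that preserves increasing countable unions. Suppose that
  every compact $D$ with $c(D)<r$ has an open superset $U$ with $c(U)<r$. Then
  $c(A)=\sup\{c(D)\mid D\subseteq A\text{ compact}\}$ for analytic~$A$ (30.13).
\item\label{f:univ} There is a coanalytic $V\subseteq 2^\N\times X$ whose
  sections $V_p$ include all coanalytic subsets of~$X$ (26.1).
\item\label{f:rank} Every coanalytic $U\subseteq X$ has a \emph{rank}, i.e.\ a
  map $\varphi\colon X\to\omega_1+1$ such that
  $U=\{x\mid\varphi(x)<\omega_1\}$ and $\{(y,x)\mid\varphi(y)<\varphi(x)\}$ is
  coanalytic (Section~34).
\item\label{f:bound} Analytic well-founded relations have countable height
  (31.1).
\item\label{f:orbit} The orbits of a continuous action of a Polish group on a
  Polish space are Borel (15.14).
\end{enumerate}
An equivalence relation $E$ on $X$ is \emph{Borel reducible} to an equivalence
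relation $E'$ on $Y$ if there is a Borel map $h\colon X\to Y$ such that
$x\mathrel{E}x'\iff h(x)\mathrel{E'}h(x')$. It is \emph{classifiable by countable
structures} if it is Borel reducible to isomorphism of the structures with
carrier~$\N$ for some countable signature.

\subsubsection*{Markov processes}
Fix a countable set $L$ of labels.

\begin{defn}
A \emph{process} consists of a standard Borel space $S$ and, for each $s\in S$, a
non-empty countable set $T(s)\subseteq L\times\Prob S$ of \emph{transitions},
such that
\[
  \langle a\rangle\xi=\{s\in S\mid(a,\mu)\in T(s)\text{ for some }\mu\in\xi\}
\]
is Borel for all $a\in L$ and all Borel sets $\xi\subseteq\Prob S$. The process
is \emph{Borel} if its transition relation $\{(s,a,\mu)\mid(a,\mu)\in T(s)\}$ is
Borel.
\end{defn}

These are the image-countable nondeterministic labelled Markov processes
of~\cite{DSW12}. Non-emptiness of $T(s)$ is only a convenience: adding a loop
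$(*,\delta_s)$ with a fresh label to every state does not change the
bisimulations defined below. By~\ref{f:ln}, the Borel processes are precisely
those of the form
\[
  T(s)=\{(\ell_n(s),\tau_n(s))\mid n\in\N\}
\]
for Borel maps $\ell_n\colon S\to L$ and $\tau_n\colon S\to\Prob S$. We always
choose these maps so that every transition of~$s$ is listed infinitely often.

\begin{expl}\label{ex:main}
Put $\B=2^\N$ and $\Y=\B^\N$. The Borel process $\mathsf P$ has labels $0,1,a,b$
and state space $\B\sqcup\Y\sqcup\Prob\Y$, whose three summands we call
\emph{layers}. Its transitions are
\begin{align*}
  T(x)&=\{(x_0,\delta_{(x_1,x_2,\dots)})\}&&(x\in\B),\\
  T(y)&=\{(a,\delta_{y_n})\mid n\in\N\}&&(y\in\Y),\\
  T(\mu)&=\{(b,\mu)\}&&(\mu\in\Prob\Y).
\end{align*}
Thus, a state in the top layer samples a sequence of bit streams, one stream is
chosen nondeterministically, and this stream is then displayed.
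\end{expl}

\section{Relation Liftings and Bisimulations}\label{sec:liftings}

There are two ways of lifting a relation $R\subseteq S\times S$ to measures. Call
a Borel set $C\subseteq S$ \emph{$R$-closed} if $x\in C\iff y\in C$ for all
$(x,y)\in R$. The indicator functions of such sets are the two-valued price
functions for~$R$. A \emph{coupling} of $\mu,\nu\in\Prob S$ is a measure
$\pi\in\Prob(S\times S)$ with marginals $\mu$ and~$\nu$.

\begin{defn}
The \emph{price-function-based lifting} of an arbitrary relation $R$, and the
\emph{coupling-based lifting} of an analytic relation~$R$, are
\begin{align*}
  K(R)&=\{(\mu,\nu)\mid\mu(C)=\nu(C)\text{ for all $R$-closed Borel sets }C\},\\
  W(R)&=\{(\mu,\nu)\mid\pi(R)=1\text{ for some coupling $\pi$ of $\mu$ and }\nu\}.
\end{align*}
\end{defn}

Given a process and a relation $Q$ on $\Prob S$, let $H(Q)$ consist of the pairs
$(s,t)$ such that for each $(a,\mu)\in T(s)$ there is $(a,\nu)\in T(t)$ with
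$\mu\mathrel Q\nu$, and for each $(a,\nu)\in T(t)$ there is $(a,\mu)\in T(s)$
with $\mu\mathrel Q\nu$. We obtain monotone operators
\[
  \Phi(R)=H(K(R))\qquad\text{and}\qquad\Psi(R)=H(W(R)).
\]

\begin{defn}
A \emph{bisimulation} is a relation $R$ with $R\subseteq\Phi(R)$.
\emph{Bisimilarity}~$\sim$ is the greatest bisimulation, i.e.\ the greatest
fixpoint of~$\Phi$.
\end{defn}

This is the \emph{traditional} bisimilarity of~\cite{DSW12}, which under
countable branching agrees with the \emph{state} bisimilarity defined there. No
definability condition is imposed on bisimulations. Since $K(R)$ is an
equivalence relation for every~$R$, so are $\Phi(R)$ and~$\sim$.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item If $R$ is analytic, then $W(R)\subseteq K(R)$, and hence
  $\Psi(R)\subseteq\Phi(R)$.
\item If the process is Borel and $R\subseteq Z\times S^2$ is analytic, then
  $\{(z,s,t)\mid(s,t)\in\Psi(R_z)\}$ is analytic.
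\end{enumerate}
\end{lem}
\begin{proof}
If $\pi(R)=1$ and $C$ is $R$-closed, then $C\times S$ and $S\times C$ differ by a
$\pi$-null set. This gives the first claim. For the second, the first clause in
the definition of $\Psi(R_z)$ says that for every $n$ there are $m$ and
$\pi\in\Prob(S^2)$ such that $\ell_n(s)=\ell_m(t)$, the marginals of $\pi$ are
$\tau_n(s)$ and $\tau_m(t)$, and $\pi(R_z)=1$. The last condition is analytic
by~\ref{f:meas}, the others are Borel, and the universal quantifier ranges over a
countable set. The second clause is treated in the same way.
\end{proof}

A subset of $\Y$ is \emph{range-invariant} if membership of $y$ depends only on
the set $\{y_n\mid n\in\N\}$.

\begin{lem}\label{lem:example}
In the process $\mathsf P$, states in different layers are not bisimilar. On
$\B$, bisimilarity is equality. On $\Y$, it is equality of ranges. On $\Prob\Y$,
it is agreement on all range-invariant Borel sets.
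\end{lem}
\begin{proof}
The relation described is a bisimulation by inspection. Conversely, the layers
are $\sim$-closed, as they use different labels. If $C$ is $\sim$-closed, then so
is $\langle i\rangle\{\mu\mid\mu(C)=1\}$ for $i=0,1$. By induction, all cylinders
in $\B$ are $\sim$-closed. Thus, distinct points of $\B$ are not bisimilar, and
their Dirac measures are not related by~$K({\sim})$. It follows that bisimilar
states in $\Y$ have equal ranges. Range-invariant Borel sets are therefore
$\sim$-closed, and bisimilar states in $\Prob\Y$ agree on them.
\end{proof}

\section{Duality}\label{sec:duality}

We next show that the two liftings agree on analytic equivalence relations. Let
$\mu,\nu$ be finite measures on~$S$, and let $R\subseteq S^2$. A \emph{cover}
of~$R$ is a pair $(A,B)$ of Borel sets such that
$R\subseteq(A\times S)\cup(S\times B)$. A \emph{partial coupling on~$R$} is a
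finite measure concentrated on $R$ whose marginals are below $\mu$ and~$\nu$,
respectively.

\begin{lem}[Kellerer~\cite{Kel84}]\label{lem:kellerer}
If $R$ is analytic, then
\[
  \sup\{\pi(S^2)\mid\pi\text{ a partial coupling on }R\}
  =\inf\{\mu(A)+\nu(B)\mid(A,B)\text{ a cover of }R\}.
\]
\end{lem}
\begin{proof}
The inequality `$\le$' is immediate. For the converse, we embed $S$ into $[0,1]$
as a Borel set, and so may assume $S=[0,1]$. For arbitrary $Q\subseteq S^2$, a
\emph{price pair} for $Q$ consists of Borel maps $f,g\colon S\to[0,1]$ with
$f(x)+g(y)\ge1$ on~$Q$. Its \emph{value} is $\int f\dd\mu+\int g\dd\nu$. Let
$c(Q)$ be the infimum of these values.

Price pairs can be made two-valued. Indeed, $(\{f\ge r\},\{g\ge1-r\})$ is a cover
of $Q$ for each $r\in(0,1)$, and the average of $\mu\{f\ge r\}+\nu\{g\ge1-r\}$
over $r$ is the value of $(f,g)$. Hence $c(Q)$ is the infimum of $\mu(A)+\nu(B)$
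over the covers of~$Q$. By outer regularity, open covers suffice, so $c(Q)<r$
implies $c(U)<r$ for some open $U\supseteq Q$.

Clearly, $c$ is finite and monotone. Let $Q_0\subseteq Q_1\subseteq\cdots$, and
take price pairs $(f_n,g_n)$ for $Q_n$ of value at most $c(Q_n)+2^{-n}$. By weak
compactness in $L^2(\mu)\times L^2(\nu)$ and Mazur's lemma, there are convex
combinations $(f_n',g_n')$ of the pairs $(f_k,g_k)$, $k\ge n$, that converge
almost everywhere. Then $(\limsup f_n',\limsup g_n')$ is a price pair for
$\bigcup_nQ_n$, and by dominated convergence its value is at most $\sup_nc(Q_n)$.
Thus, \ref{f:cap} applies to~$c$.

It therefore suffices to find, for each compact $D\subseteq R$ with $r=c(D)>0$, a
partial coupling on $D$ of mass~$r$. Consider the space of pairs of finite signed
measures on~$S$, with the weak-$*$ topology. The set $M$ of pairs of marginals of
probability measures on $D$ is convex and compact. The set
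\[
  N=\{(\mu',\nu')\mid\mu'\le\mu/r,\ \nu'\le\nu/r\}
\]
is convex and closed. If $M$ meets $N$, then scaling by $r$ gives the required
partial coupling. Otherwise, the Hahn-Banach theorem yields continuous functions
$f,g$ such that
\[
  \sup_{(\mu',\nu')\in N}\Bigl(\int f\dd\mu'+\int g\dd\nu'\Bigr)
  <m:=\min_{(x,y)\in D}\bigl(f(x)+g(y)\bigr).
\]
Since $N$ is downward closed, finiteness of the supremum forces $f,g\ge0$. We
conclude that $0\le\int f\dd\mu+\int g\dd\nu<rm$. Hence
$(\min(f/m,1),\min(g/m,1))$ is a price pair for $D$ of value less than~$r$, a
contradiction.
\end{proof}

For equivalence relations, covers can be turned into closed sets by the usual
invariant form of the separation theorem.

\begin{lem}\label{lem:invariant}
Let $E$ be an analytic equivalence relation on $S$, and let $(A,B)$ be a cover
of~$E$. Then there is an $E$-closed Borel set $C$ with
$S\setminus A\subseteq C\subseteq B$.
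\end{lem}
\begin{proof}
Write $[D]$ for the $E$-saturation of~$D$, which is analytic if $D$ is. The sets
$[S\setminus A]$ and $[S\setminus B]$ are disjoint. Put $C_0=S\setminus A$. If
the Borel set $C_n$ is disjoint from $[S\setminus B]$, then so is $[C_n]$,
and~\ref{f:sep} gives a Borel set $C_{n+1}\supseteq[C_n]$ that is disjoint from
$[S\setminus B]$. Take $C=\bigcup_nC_n$.
\end{proof}

\begin{thm}\label{thm:duality}
For every analytic equivalence relation $E$, we have $K(E)=W(E)$.
\end{thm}
\begin{proof}
One inclusion is Lemma~\ref{lem:easy}. For the other, let $(\mu,\nu)\in K(E)$.
Choose measures $\pi_0,\pi_1,\dots$ successively so that $\pi_0+\dots+\pi_n$ is a
partial coupling on $E$, and $\pi_n$ has at least half the supremum of the masses
possible at that step. Then $\pi=\sum_n\pi_n$ is a partial coupling on~$E$. No
non-zero measure on $E$ can be added to it, since such a measure would have been
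available at every step, while the masses of the $\pi_n$ tend to~$0$.

Let $\mu'$ and $\nu'$ arise from $\mu$ and $\nu$ by subtracting the marginals
of~$\pi$. These marginals agree on $E$-closed Borel sets, hence so do $\mu'$
and~$\nu'$. Let $\eta>0$. By maximality of $\pi$ and Lemma~\ref{lem:kellerer},
$E$ has a cover $(A,B)$ with $\mu'(A)+\nu'(B)<\eta$. With $C$ as in
Lemma~\ref{lem:invariant},
\[
  \mu'(S)\le\mu'(A)+\mu'(C)=\mu'(A)+\nu'(C)\le\mu'(A)+\nu'(B)<\eta.
\]
Thus $\nu'(S)=\mu'(S)=0$, and $\pi$ is a coupling.
\end{proof}

\section{Definability of Bisimilarity}\label{sec:analytic}

We cannot apply Theorem~\ref{thm:duality} to a given bisimulation, as the latter
need not be analytic. Instead, we apply it to the approximants of the greatest
fixpoint. We phrase the argument for a general pair of operators.

\begin{lem}\label{lem:fixpoint}
Let $\Phi$ be a monotone operator on the subsets of $X$, and let $\Psi$ be a
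monotone operator on the analytic subsets of~$X$. Put $R_0=X$ and
$R_{\alpha+1}=\Phi(R_\alpha)$, and take intersections at limit ordinals. Suppose
that
\begin{enumerate}[label=(\roman*)]
\item $\{(z,x)\mid x\in\Psi(Q_z)\}$ is analytic for every $Z$ and every analytic
  $Q\subseteq Z\times X$;
\item $\Psi(R)\subseteq\Phi(R)$ for every analytic $R$;
\item $\Psi(R_\alpha)=\Phi(R_\alpha)$ whenever $R_\alpha$ is analytic.
\end{enumerate}
Then the greatest fixpoint of $\Phi$ is analytic. It equals
$\bigcap_{\alpha<\omega_1}R_\alpha$, and it is the greatest analytic set $R$ with
$R\subseteq\Psi(R)$.
\end{lem}
\begin{proof}
The $R_\alpha$ form a decreasing chain, and each of them contains the greatest
fixpoint $R_\infty$ of~$\Phi$. By (i), (iii) and induction, $R_\alpha$ is
analytic and $R_{\alpha+1}=\Psi(R_\alpha)$ for all $\alpha<\omega_1$.

By~\ref{f:univ}, choose a coanalytic $V\subseteq2^\N\times(2^\N\times X)$ whose
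sections include all coanalytic subsets of $2^\N\times X$. Let $\varphi$ be a
rank, as in~\ref{f:rank}, for the coanalytic set
$U=\{(p,x)\mid(p,p,x)\in V\}$. The relation $\varphi(p,y)\ge\varphi(p,x)$ is
analytic, so by~(i), the set
\[
  P=\bigl\{(p,x)\bigm|x\notin\Psi(\{y\mid\varphi(p,y)\ge\varphi(p,x)\})\bigr\}
\]
is coanalytic. Choose $q$ with $V_q=P$. Then $(q,x)\in U\iff(q,x)\in P$. Writing
$\rho(x)=\varphi(q,x)$, we obtain
\begin{equation}\label{eq:diag}
  \rho(x)=\omega_1\iff x\in\Psi(\{y\mid\rho(y)\ge\rho(x)\}).
\end{equation}
The set $B=\{x\mid\rho(x)=\omega_1\}=X\setminus U_q$ is analytic, and
$B\subseteq\Psi(B)$ by~\eqref{eq:diag}. By~(ii), $B\subseteq\Phi(B)$, whence
$B\subseteq R_\infty$.

We claim that $\rho\ge\alpha$ on $R_\alpha$ for all $\alpha<\omega_1$. Only the
successor step needs an argument. Let $x\in R_{\alpha+1}$. Then
$\rho(x)\ge\alpha$ by induction. If $\rho(x)=\alpha$, then
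$R_\alpha\subseteq\{y\mid\rho(y)\ge\rho(x)\}$, again by induction. Since
$x\in\Psi(R_\alpha)$, monotonicity and~\eqref{eq:diag} give $\rho(x)=\omega_1$, a
contradiction. This proves the claim, and so
\[
  R_\infty\subseteq\bigcap_{\alpha<\omega_1}R_\alpha\subseteq B\subseteq R_\infty.
\]
Finally, every analytic $R$ with $R\subseteq\Psi(R)$ lies in $R_\infty$ by~(ii).
\end{proof}

We write $\sim_\alpha$ for the sets $R_\alpha$ associated with
$\Phi=H\circ K$ on $X=S^2$.

\begin{thm}\label{thm:analytic}
Bisimilarity on a Borel process is analytic. It equals
$\bigcap_{\alpha<\omega_1}{\sim_\alpha}$, and it is the greatest analytic
relation $R$ with $R\subseteq H(W(R))$.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:fixpoint}. Conditions (i) and (ii) are
Lemma~\ref{lem:easy}. Each $\sim_\alpha$ is an equivalence relation, so (iii)
holds by Theorem~\ref{thm:duality}.
\end{proof}

The bound is optimal, since bisimilarity of countable transition systems is
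already a complete analytic set~\cite{ST17}.

\subsection{Combined transitions and approximate bisimilarity}
Two common variants are covered by the same argument. A \emph{combined
transition} of $s$ is a pair $(a,\mu)$ where $\mu$ is a countable convex
combination of the measures in $a$-transitions of~$s$ (cf.~\cite{SL95}). Define
$H^{\mathsf c}$ like $H$, but allow each transition to be matched by a combined
transition. \emph{Combined bisimilarity} is the greatest fixpoint of
$H^{\mathsf c}\circ K$.

For $\varepsilon\ge0$, let $K_\varepsilon(R)$ relate $\mu$ to $\nu$ if
$\mu(A)\le\nu(B)+\varepsilon$ for all Borel sets $A,B$ such that $B$ contains all
$R$-successors of points of~$A$. We define \emph{$\varepsilon$-bisimilarity} as
the greatest fixpoint of $H\circ K_\varepsilon$. This is the Borel version of the
notion from~\cite{DLT08}, which underlies the L\'evy-Prokhorov behavioural
distance~\cite{DS26}. For analytic $R$, let $W_\varepsilon(R)$ relate $\mu$ to
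$\nu$ if $\sup_\pi\pi(R)\ge1-\varepsilon$, where $\pi$ ranges over their
couplings.

\begin{cor}\label{cor:variants}
On a Borel process, combined bisimilarity and $\varepsilon$-bisimilarity are
analytic. They are the greatest analytic relations $R$ with
$R\subseteq H^{\mathsf c}(W(R))$ and $R\subseteq H(W_\varepsilon(R))$,
respectively.
\end{cor}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:fixpoint}. In both cases, (i) follows
from~\ref{f:meas} as in Lemma~\ref{lem:easy}. In the first case there is an
additional existential quantifier over the weights, and in the second a universal
quantifier over the rationals below $1-\varepsilon$.

The equivalence relation $K(R)$ is compatible with countable convex combinations,
so $H^{\mathsf c}(K(R))$ is an equivalence relation. Hence (ii) and (iii) hold in
the first case by Lemma~\ref{lem:easy} and Theorem~\ref{thm:duality}.

In the second case, complementing $A$ shows that $(\mu,\nu)\in K_\varepsilon(R)$
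iff $\mu(A)+\nu(B)\ge1-\varepsilon$ for all covers $(A,B)$ of~$R$. A coupling
restricts to a partial coupling on~$R$. Conversely, a partial coupling extends to
a coupling by adding a multiple of the product of the residual measures. Thus,
$K_\varepsilon(R)=W_\varepsilon(R)$ for all analytic $R$ by
Lemma~\ref{lem:kellerer}.
\end{proof}

\subsection{Non-Borel processes}
Measurability of the sets $\langle a\rangle\xi$ alone is not enough for
Theorem~\ref{thm:analytic}.

\begin{thm}\label{thm:nonanalytic}
There is a process whose transition measures are all Dirac measures and whose
bisimilarity is not analytic.
\end{thm}
\begin{proof}
Choose distinct points $p_\alpha\in\B$ for $\alpha<\omega_1$. For each infinite
$\alpha<\omega_1$, let $y^\alpha\in\Y$ be an injective enumeration of
$\{p_\beta\mid\beta\le\alpha\}$ with $y^\alpha_0=p_\alpha$, and let $F$ be the
set of all~$y^\alpha$. The state space is $\B\sqcup\Y\sqcup\Y'$, where
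$\Y'=\{y'\mid y\in\Y\}$ is a copy of~$\Y$. States in $\B$ behave as
in~$\mathsf P$. For $y\in\Y$, put
\[
  T(y')=\{(a,\delta_{y_n})\mid n\ge1\},\qquad
  T(y)=\begin{cases}T(y')&\text{if }y\in F,\\
  T(y')\cup\{(a,\delta_{y_0})\}&\text{otherwise.}\end{cases}
\]
Let $\xi$ be Borel, and put $D=\{x\in\B\mid\delta_x\in\xi\}$. The set
$\Y\cap\langle a\rangle\xi$ differs from the Borel set
$\{y\mid\exists n.\ y_n\in D\}$ only in those $y^\alpha$ for which $\alpha$ is
the least ordinal with $p_\alpha\in D$. There is at most one such point. The
transition relation is Borel on the other two summands, so we have defined a
process.

As in Lemma~\ref{lem:example}, distinct points of $\B$ are separated by
$\sim$-closed Borel sets. Hence an injective sequence $y$ satisfies $y\sim y'$
iff $y\in F$. If $\sim$ were analytic, then so would be $F$, and with it the
relation $\{(y,z)\in F^2\mid\exists n\ge1.\ y_0=z_n\}$. This relation is a
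well-order of type $\omega_1$, contradicting~\ref{f:bound}.
\end{proof}

\section{Orbit Equivalence}\label{sec:orbit}

We now determine more closely what kind of analytic equivalence relation
bisimilarity is. The idea is to unfold every state over the same measured tree,
in which nondeterministic and probabilistic branching alternate.

Let $I=[0,1]^2$ carry Lebesgue measure $\lambda$, and let $\N$ carry counting
measure. Let $\Omega_0$ be a point of mass~$1$, and put
\[
  \Omega_k'=\Omega_k\times\N,\qquad\Omega_{k+1}=\Omega_k'\times I.
\]
For a standard $\sigma$-finite measure space $\Omega$, the measure-preserving
automorphisms modulo null sets form a Polish group $\Aut(\Omega)$ in the weak
topology. For Polish $Y$, this group acts continuously on the Polish space
$L^0(\Omega,Y)$ of measurable maps modulo null sets, with the topology of
convergence in measure on sets of finite measure. We evaluate $\theta\in\Aut(I)$
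at $u\in I$ by taking the coordinatewise limit superior of the averages of
$\theta$ over the dyadic squares containing~$u$. This is jointly Borel in
$(\theta,u)$, and gives a representative of each~$\theta$.

\begin{defn}
The group $G$ consists of the sequences $g=(g_k,g_k')_{k\in\N}$ with
$g_k\in\Aut(\Omega_k)$ and $g_k'\in\Aut(\Omega_k')$ that commute almost
everywhere with the projections $\Omega_{k+1}\to\Omega_k'\to\Omega_k$.
\end{defn}

The conditions are closed, so $G$ is Polish. It acts continuously on the Polish
space $\mathbb O=\prod_kL^0(\Omega_k',L)$. The elements of $G$ have the form
\begin{equation}\label{eq:skew}
  g_k'(w,n)=(g_kw,\sigma_wn),\qquad
  g_{k+1}(w,n,u)=(g_kw,\sigma_wn,\theta_{w,n}u).
\end{equation}
By uniqueness of disintegrations, the fibre maps preserve measure: for almost all
$w$, $\sigma_w$ is a permutation of $\N$ and all $\theta_{w,n}$
preserve~$\lambda$. Conversely, given $g_k$ and measurable families
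$\sigma_w\in S_\infty$ and $\theta_{w,n}\in\Aut(I)$, formula~\eqref{eq:skew}
defines automorphisms $g_k'$ and $g_{k+1}$ by Fubini's theorem. Here $S_\infty$
is the group of permutations of~$\N$.

Fix a Borel process. Using quantile functions, choose Borel maps
$f_n\colon S\times I\to S$ such that $f_n(s,u)$ depends only on $s$ and the first
coordinate of~$u$, and $f_n(s,-)$ has law $\tau_n(s)$. The \emph{unfolding}
$F_s\colon\bigsqcup_k\Omega_k\to S$ of a state $s$ takes the value $s$ on
$\Omega_0$, and is continued by
\[
  F_s(w,n,u)=f_n(F_s(w),u).
\]
Its \emph{observable part} $o_s\in\mathbb O$ is given by
$o_s(w,n)=\ell_n(F_s(w))$. This expression is jointly Borel in $(s,w,n)$, so
$s\mapsto o_s$ is a Borel map.

\begin{lem}\label{lem:match}
There is a universally measurable map that assigns to each pair $x\sim y$ a
permutation $\sigma\in S_\infty$ and automorphisms $\theta_n\in\Aut(I)$ such that
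for all~$n$,
\begin{equation}\label{eq:match}
  \ell_n(x)=\ell_{\sigma n}(y)\qquad\text{and}\qquad
  f_n(x,u)\sim f_{\sigma n}(y,\theta_nu)\text{ for almost all }u.
\end{equation}
\end{lem}
\begin{proof}
By Theorem~\ref{thm:analytic} and~\ref{f:meas}, condition~\eqref{eq:match} is
analytic in $(x,y,\sigma,(\theta_n))$. By~\ref{f:jvn}, it suffices to show that
it can be satisfied for each fixed pair $x\sim y$.

Call two transitions equivalent if they have the same label and their measures
are related by $K({\sim})$. The same equivalence classes occur in the lists of
transitions of $x$ and~$y$, each infinitely often. So there is a permutation
$\sigma$ that matches equivalent transitions. Fix~$n$. Since $\sim$ is analytic,
Theorem~\ref{thm:duality} provides a coupling $\pi$ of $\tau_n(x)$ and
$\tau_{\sigma n}(y)$ that is concentrated on~$\sim$.

Regard $f_n(x,-)$ and $f_{\sigma n}(y,-)$ as maps $h,h'\colon[0,1]\to S$. Sample
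$(x',y')$ from $\pi$, and then sample $v$ and $v'$ from Lebesgue measure
conditioned on $h(v)=x'$ and on $h'(v')=y'$, respectively. Finally, sample
$r\in[0,1]$ uniformly and independently. Let $m$ be the law of $(v,v',r)$. Under
$m$, both $v$ and $v'$ are uniform, and $h(v)\sim h'(v')$ almost surely. Thanks
to $r$, the conditional measures of $m$ given $v$ are non-atomic, and so are
those given~$v'$. By Rokhlin's theorem on partitions with non-atomic conditional
measures~\cite{Rok52}, there are isomorphisms
$\beta,\beta'\colon([0,1]^3,m)\to(I,\lambda)$ whose first coordinates are $v$
and~$v'$, respectively. Then $\theta_n=\beta'\circ\beta^{-1}$
satisfies~\eqref{eq:match}.
\end{proof}

\begin{thm}\label{thm:orbit}
States $s,t$ of a Borel process are bisimilar iff $o_s$ and $o_t$ lie in the same
$G$-orbit. In particular, bisimilarity is Borel reducible to the orbit
equivalence relation of a continuous Polish group action, and all its classes are
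Borel.
\end{thm}
\begin{proof}
Let $s\sim t$. We construct $g\in G$ level by level, maintaining that
$F_s(w)\sim F_t(g_kw)$ for almost all $w\in\Omega_k$. This holds for $k=0$. Given
$g_k$, apply the map from Lemma~\ref{lem:match} to the pairs
$(F_s(w),F_t(g_kw))$. This yields measurable families $\sigma_w$ and
$\theta_{w,n}$, and we define $g_k'$ and $g_{k+1}$ by~\eqref{eq:skew}. The first
part of~\eqref{eq:match} gives $o_s=o_t\circ g_k'$ on $\Omega_k'$. The second part
gives the invariant at level $k+1$ by Fubini's theorem, which applies since
$\sim$ is analytic.

Conversely, let $g\in G$ satisfy $o_s=o_t\circ g_k'$ for all~$k$. We show by
induction on $\alpha<\omega_1$ that
\[
  F_s(w)\sim_\alpha F_t(g_kw)\qquad\text{for all $k$ and almost all }w\in\Omega_k.
\]
This is trivial for $\alpha=0$. At limit ordinals, we discard countably many null
sets. For the successor step, put $x=F_s(w)$ and $y=F_t(g_kw)$. For almost
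all~$w$, the map $\sigma_w$ is a permutation, and for every $n$ we have
$\ell_n(x)=\ell_{\sigma_wn}(y)$. By the inductive hypothesis at level $k+1$, we
moreover have
\[
  f_n(x,u)\sim_\alpha f_{\sigma_wn}(y,\theta_{w,n}u)
  \qquad\text{for almost all }u.
\]
Since $\theta_{w,n}$ preserves $\lambda$, the measures $\tau_n(x)$ and
$\tau_{\sigma_wn}(y)$ agree on all $\sim_\alpha$-closed Borel sets. Hence
$x\sim_{\alpha+1}y$, completing the induction. For $k=0$, we obtain
$s\sim_\alpha t$ for all $\alpha<\omega_1$, so $s\sim t$ by
Theorem~\ref{thm:analytic}.

The classes are preimages of orbits under $s\mapsto o_s$, and so are Borel
by~\ref{f:orbit}.
\end{proof}

For transition systems, the coordinate $u$ plays no role, and the construction
becomes the familiar reduction of bisimilarity to isomorphism of countable trees.
In general, no reduction to countable structures exists. To see this, regard $\B$
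as a group under bitwise addition, and let $q_0,q_1,\dots$ enumerate its finitely
supported elements. Define $e\colon\B\to\Y$ by $e(x)=(x+q_n)_{n\in\N}$. A
\emph{tail set} is a Borel subset of $\B$ that is invariant under adding
the~$q_n$.

\begin{thm}\label{thm:turbulent}
Bisimilarity on the process $\mathsf P$ is not classifiable by countable
structures.
\end{thm}
\begin{proof}
The \emph{summable} equivalence relation identifies $A,B\subseteq\N$ if
$\sum_{n\in A\triangle B}1/(n+1)<\infty$. It is not classifiable by countable
structures, by Hjorth's turbulence theorem (\cite{Hjo00}, see
also~\cite[Chapter~13]{Kan08}). We reduce it to bisimilarity.

Let $\kappa_A$ be the product measure on $\B$ under which bit $n$ is $1$ with
probability $\frac12+\frac1{6\sqrt{n+1}}$ if $n\in A$, and with probability
$\frac12$ otherwise. The map $A\mapsto e_*\kappa_A\in\Prob\Y$ is Borel. Preimages
of range-invariant Borel sets under $e$ are tail sets. Conversely, a tail set $D$
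is the preimage of $\{y\mid\forall n.\ y_n\in D\}$. By Lemma~\ref{lem:example},
we thus have $e_*\kappa_A\sim e_*\kappa_B$ iff $\kappa_A$ and $\kappa_B$ agree on
tail sets.

By Kakutani's theorem~\cite{Kak48}, two such product measures are equivalent if
the differences of their parameters are square-summable, and are mutually
singular otherwise. The first case occurs iff $A$ and $B$ are identified by the
summable relation. In this case, $\kappa_A$ and $\kappa_B$ agree on tail sets by
Kolmogorov's zero-one law. In the second case, take a Borel set $D$ with
$\kappa_A(D)=1$ and $\kappa_B(D)=0$. Adding $q_n$ preserves $\kappa_B$-null sets,
so the two measures differ on the tail set $\bigcup_n(D+q_n)$.
\end{proof}

\section{Hennessy-Milner Logic}\label{sec:logic}

It remains to discuss the logical characterization. We use state formulae $\phi$
and measure formulae $\psi$ given by
\[
  \phi::=\top\mid\neg\phi\mid\textstyle\bigwedge_{i\in\N}\phi_i
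    \mid\langle a\rangle\psi,\qquad
  \psi::=[\phi]_{\ge r}\mid\neg\psi\mid\textstyle\bigwedge_{i\in\N}\psi_i.
\]
A measure satisfies $[\phi]_{\ge r}$ if it gives probability at least $r$ to the
states satisfying~$\phi$. A state satisfies $\langle a\rangle\psi$ if it has an
$a$-transition whose measure satisfies~$\psi$. This language contains the
infinitary logic of~\cite{DSW12}.

For a $\sigma$-algebra $\Lambda$ of Borel subsets of $S$, let $\Delta(\Lambda)$
be the $\sigma$-algebra on $\Prob S$ generated by the maps $\mu\mapsto\mu(C)$ for
$C\in\Lambda$. Call $\Lambda$ \emph{stable} if $\langle a\rangle\xi\in\Lambda$
for all labels $a$ and all $\xi\in\Delta(\Lambda)$. Two states are \emph{event
bisimilar} if some stable $\sigma$-algebra does not separate them~\cite{DSW12}.
By induction on formulae, a stable $\sigma$-algebra contains the extensions of
all state formulae. Thus, event bisimilar states are logically equivalent.

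Let $\kappa$ be the fair coin-tossing measure on~$\B$. We compare the states
\[
  \mu_1=e_*\kappa\qquad\text{and}\qquad\mu_2=\kappa^{\otimes\N}
\]
in the top layer of~$\mathsf P$. The first offers all finite modifications of one
random stream, and the second offers countably many independent streams.

\begin{lem}\label{lem:hit}
Let $D\subseteq\B$ be Borel, and put $C=\{y\in\Y\mid\exists n.\ y_n\in D\}$. Then
$\mu_1(C)=\mu_2(C)\in\{0,1\}$.
\end{lem}
\begin{proof}
Under both measures, each coordinate has law~$\kappa$. So if $\kappa(D)=0$, then
both give $C$ measure~$0$. If $\kappa(D)>0$, then $\mu_2(C)=1$ by independence.
Moreover, $e^{-1}(C)$ is a tail set containing $D$, so $\mu_1(C)=1$ by the
zero-one law.
\end{proof}

\begin{thm}\label{thm:logic}
The states $\mu_1$ and $\mu_2$ of the Borel process $\mathsf P$ are event
bisimilar, and hence satisfy the same formulae, but they are not bisimilar.
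\end{thm}
\begin{proof}
The set of $y\in\Y$ such that all $y_m+y_n$ are finitely supported is Borel and
range-invariant. It has measure $1$ under $\mu_1$ and measure $0$ under~$\mu_2$.
By Lemma~\ref{lem:example}, the two states are not bisimilar.

Let $\Lambda$ consist of the Borel sets $C$ of states such that
\[
  \mu_1(C\cap\Y)=\mu_2(C\cap\Y)\in\{0,1\}
  \qquad\text{and}\qquad
  \mu_1\in C\iff\mu_2\in C.
\]
This is a $\sigma$-algebra that does not separate the two states. To check
stability, let $\xi\in\Delta(\Lambda)$. The sets $\langle0\rangle\xi$ and
$\langle1\rangle\xi$ are Borel subsets of $\B$, and so belong to~$\Lambda$. The
set $\langle a\rangle\xi$ belongs to $\Lambda$ by Lemma~\ref{lem:hit}, applied to
$D=\{x\in\B\mid\delta_x\in\xi\}$. Finally, $\mu_1$ and $\mu_2$ agree on $\Lambda$
as measures, so $\xi$ contains both or neither of them. Hence the Borel subset
$\langle b\rangle\xi$ of the top layer belongs to $\Lambda$ as well.
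\end{proof}

\begin{rem}
The modality $\langle a\rangle$ inspects one transition at a time, whereas
$\mu_1$ and $\mu_2$ differ in how the transitions of a state relate to each
other. For a single state, this is harmless, as a formula can name each of its
countably many successors. It matters once the state is drawn from a continuous
distribution.
\end{rem}

\section{Conclusions and Future Work}\label{sec:conclusion}

Duality between two-valued price functions and couplings gives an existential
description of bisimilarity on countably branching Markov processes with a Borel
transition relation. We have used it to show that bisimilarity is analytic, and
indeed reducible to an orbit equivalence relation. We have also seen that it is
captured neither by isomorphism of countable structures nor by infinitary
Hennessy-Milner logic.

We have not determined the exact degree of bisimilarity under Borel reducibility.
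In particular, we do not know whether every orbit equivalence relation of a
Polish group action reduces to it. A second problem is to find an expressive
logic. By Theorem~\ref{thm:orbit}, every state has a characteristic Borel
property, and Theorem~\ref{thm:logic} suggests that a syntax for these properties
will need variables that refer to several transitions at once.

\end{document}
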